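\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{Thm}{Theorem}
\renewcommand{\theThm}{\Alph{Thm}}
\newtheorem{claim}{Claim}[section]
\newtheorem{fact}[claim]{Fact}
\numberwithin{equation}{section}
\newcommand{\Ball}{\mathrm{Ball}}
\newcommand{\dist}{\mathrm{dist}}

\title{A toughness condition for the existence of a factor with prescribed tree components}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We ask which factors with prescribed components are forced by a bound on the number of components of $G-X$.
We prove that there is an absolute constant $C$ such that every $(k\log n)^{C}$-tough graph of order $n$ contains every forest of order $n$ which has bandwidth at most $k$ and at least $n/k$ components.
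In particular, such a graph has a $\{T\}$-factor for every tree $T$ whose order divides $n$ and is at most $k$.
We also show that a bound on the bandwidth is necessary, and that $C$ cannot be smaller than $2$.
\end{abstract}

\section{Introduction}\label{sec1}

Graphs are finite and simple unless they are called multigraphs.
For a graph $H$, we write $|H|$, $\alpha(H)$, $c(H)$ and $c_{j}(H)$ for its order, its independence number, its number of components and its number of components of order $j$.
A set of vertices is often identified with the subgraph it induces.
For $S\subseteq V(H)$, let $N_{H}(S)$ be the set of all vertices having a neighbor in $S$ (this set may meet $S$), let $N_{H}[S]=S\cup N_{H}(S)$, and let $\partial_{H}(S)$ be the number of edges with exactly one end in $S$.
The set of vertices at distance at most $a$ from $v$ is $\Ball(v,a)$.
The path of order $n$ is $P_{n}$, and logarithms are to base $2$.

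A graph $G$ is {\it $t$-tough} if $|X|\geq t\cdot c(G-X)$ whenever $c(G-X)\geq 2$.
A graph has {\it bandwidth} at most $k$ if its vertices can be numbered $1,2,\ldots$ so that adjacent vertices have numbers differing by at most $k$.
An {\it $\mathcal{F}$-factor} is a spanning subgraph all of whose components are copies of members of $\mathcal{F}$.

Tutte's theorem describes the graphs with a $\{P_{2}\}$-factor by counting components of $G-X$, and the following theorem does the same for $\{P_{2},P_{3}\}$-factors.

\begin{Thm}[Akiyama, Avis and Era~\cite{AAE}]
The inequalities $c_{1}(G-X)\leq 2|X|$ $(X\subseteq V(G))$ are necessary and sufficient for $G$ to have a $\{P_{2},P_{3}\}$-factor.
\end{Thm}

For longer odd paths the problem is NP-complete, and Egawa and Furuya~\cite{EF} proposed looking for sufficient conditions of the same kind.
Such a condition exists for every length.

\begin{Thm}[Egawa, Furuya and Ozeki~\cite{EFO}]\label{ThmB}
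For $k\geq 3$, the inequalities $\sum_{0\leq j\leq k-1}c_{2j+1}(G-X)\leq \frac{5}{6k^{2}}|X|$ $(X\subseteq V(G))$ imply that $G$ has a $\{P_{2},P_{2k+1}\}$-factor.
\end{Thm}

Theorem~\ref{ThmB} rests on matching theory, and the factor it gives may consist almost entirely of copies of $P_{2}$.
When $|G|=2k+1$, its hypothesis is essentially a toughness condition and its conclusion is a Hamiltonian path.
The subject is therefore tied to the conjecture of Chv\'{a}tal~\cite{C} that sufficiently tough graphs are Hamiltonian.
In that direction, Segal and Verstraete~\cite{SV} found cycles of polynomial length in $15$-tough graphs.
Closest to the present work, Christoph, Hunter and Sudakov~\cite{CHS} showed that polylogarithmic toughness forces an almost spanning cycle.

This leads to a general problem: which factors with {\it prescribed} components can be forced by counting components of $G-X$?
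There are graphs of arbitrarily large toughness and girth~\cite{A}, so it is natural to ask for forests.
Our main result is the following.

\begin{thm}\label{thm1}
There is an absolute constant $C$ with the following property.
Let $n\geq 3$ and $k\geq 1$ be integers, and let $F$ be a forest of order $n$ with bandwidth at most $k$ and with at least $n/k$ components.
Then every $(k\log n)^{C}$-tough graph of order $n$ has a spanning subgraph isomorphic to $F$.
\end{thm}

\begin{cor}\label{cor1}
Let $G$ be a $(k\log n)^{C}$-tough graph of order $n\geq 3$.
\begin{enumerate}[{\upshape(i)}]
\item If $T_{1},\ldots,T_{s}$ are trees of order at most $k$ whose orders add up to $n$, then $G$ has a factor with components $T_{1},\ldots,T_{s}$.
\item $G$ contains every tree of bandwidth at most $k$ and order at most $(1-1/k)n$.
\end{enumerate}
\end{cor}

We know of no earlier result like (i) even when every $T_{i}$ is $K_{1,3}$.
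Part (ii) extends the almost spanning path given by~\cite{CHS} to all trees of polylogarithmic bandwidth.
The hypothesis can also be stated in terms of odd components.
Indeed, suppose that every disconnected graph $G-X$ has at most $|X|/(t+1)$ odd components.
Deleting a non-cut vertex from each even component shows that $G$ is $t$-tough.

Our second result gives lower bounds.

\begin{thm}\label{thm2}
\begin{enumerate}[{\upshape(i)}]
\item Let $t$ be a positive integer. A graph of order $n$ which is contained in every $t$-tough graph of order $n$ has bandwidth at most $2t$.
\item For $k\geq 10$, infinitely many $(k^{2}/30)$-tough graphs of order divisible by $k$ have no $\{K_{1,k-1}\}$-factor.
\end{enumerate}
\end{thm}

Thus, among forests whose components have polylogarithmic average order, polylogarithmic toughness forces exactly those of polylogarithmic bandwidth.
We have not been able to remove the factor $\log n$, or the assumption on the number of components.
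In particular, Theorem~\ref{thm1} does not yield a Hamiltonian path, and it does not contain Theorem~\ref{ThmB}.
The constant $C$ given by the proof is very large.

Section~\ref{sec-rep} contains a selection lemma.
In Section~\ref{sec-exp}, we split a tough graph into expanders and a small remainder, and we join the expanders by disjoint paths.
In Section~\ref{sec-tree}, we embed a large tree of small bandwidth by moving it at random along closed trails through the expanders.
Theorems~\ref{thm1} and~\ref{thm2} are proved in Sections~\ref{sec-pf1} and~\ref{sec-pf2}.
Besides the theorems of Hall and K\"{o}nig, we need the following standard tools.

\begin{fact}\label{fact1}
If $H$ fails to contain some tree of order $s$, then $H$ is $s$-colorable, and hence $\alpha(H)\geq |H|/s$.
\end{fact}

\begin{fact}[McDiarmid~\cite{M}]\label{fact2}
If changing the $i$th of a family of independent variables changes $f$ by at most $b_{i}$, then $\Pr(|f-\mathbb{E}f|\geq x)\leq 2\exp(-2x^{2}/\sum b_{i}^{2})$.
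\end{fact}

\begin{fact}\label{fact3}
Let $X_{1},\ldots,X_{s}\in[0,b]$ be adapted to a filtration, let $\mu_{i}$ be the expectation of $X_{i}$ given the past, and let $q\geq 1$.
Then $\sum X_{i}\leq(1+1/q)\sum\mu_{i}+q^{2}b$ with probability at least $1-e^{-q}$.
\end{fact}

Fact~\ref{fact3} holds because $\exp\bigl(\sum_{i\leq j}(X_{i}-(1+1/q)\mu_{i})/(qb)\bigr)$ is a supermartingale.

\begin{Thm}\label{ThmC}
Let $\Gamma$ be a multigraph of order between $2$ and $n$.
\begin{enumerate}[{\upshape(i)}]
\item {\upshape(Karger~\cite{K})} Suppose that $\Gamma$ is $\kappa$-edge-connected, and retain each edge independently with probability $p$. If $p\kappa/\log n$ exceeds an absolute constant, then with probability at least $0.9$ the retained proportion of every cut lies between $p/2$ and $2p$.
\item {\upshape(Nash-Williams~\cite{NW}, Jaeger~\cite{J})} If $\Gamma$ is $4s$-edge-connected, then it has $s$ edge-disjoint spanning closed trails.
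\item {\upshape(Hakimi~\cite{Hak})} Let $\rho_{i}$ $(i\in V(\Gamma))$ be integers with sum $|E(\Gamma)|$. If every set $S$ spans at most $\sum_{i\in S}\rho_{i}$ edges, then $\Gamma$ has an orientation with indegrees $\rho_{i}$.
\end{enumerate}
\end{Thm}

\section{A sufficient condition for the existence of disjoint representatives}\label{sec-rep}

The next lemma is a matroid form of a theorem of Haxell~\cite{Hax}, in the spirit of Aharoni and Berger~\cite{AB}.
We prove it by Haxell's alternating method.

\begin{lem}\label{lem-rep}
Suppose that each element $x$ of a finite matroid has a nonempty set $V(x)$ of size at most $h$.
Suppose that for every flat of corank $c\geq 1$ and every set $W$ with $|W|\leq 2hc$, some element $x$ outside the flat satisfies $V(x)\cap W=\emptyset$.
Then there is a base whose elements have pairwise disjoint sets.
\end{lem}
\begin{proof}
Suppose not.
Consider tuples $(J;x_{1},\ldots,x_{j})$ with $j\geq 0$, where $J$ is a largest independent set whose elements have pairwise disjoint sets.
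Put $J_{i}=\{y\in J:V(y)\cap V(x_{i})\neq\emptyset\}$ and $K_{i}=J_{1}\cup\cdots\cup J_{i}$.
We require that
\begin{enumerate}
\item[{\bf (M1)}] $V(x_{i})$ avoids the sets of $x_{1},\ldots,x_{i-1}$ and of the members of $K_{i-1}$;
\item[{\bf (M2)}] $x_{i}$ is not spanned by $J-K_{i-1}$; and
\item[{\bf (M3)}] $J_{i}\neq\emptyset$ for $i<j$.
\end{enumerate}
The sets $J_{i}$ are disjoint, so there are finitely many tuples.
Choose one for which $(|J_{1}|,\ldots,|J_{j}|,\infty)$ is lexicographically least.

If $j=0$ or $J_{j}\neq\emptyset$, then the span of $J-K_{j}$ has corank greater than $|K_{j}|\geq j$.
The hypothesis then allows us to append an element $x_{j+1}$, a contradiction.
So $J_{j}=\emptyset$.
By the maximality of $J$, the set $J+x_{j}$ contains a circuit, and this circuit meets $K_{j-1}$ by (M2).
Let $i$ be least such that the circuit contains some $y\in J_{i}$, and put $J'=J+x_{j}-y$.
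For $l<i$, the sets $J'-K_{l}$ and $J-K_{l}$ have the same span.
Hence $(J';x_{1},\ldots,x_{i})$ is a tuple in which $J_{1},\ldots,J_{i-1}$ are unchanged and $J_{i}$ has lost $y$, a contradiction.
\end{proof}

For a partition matroid, the lemma reads as follows.
Suppose that each of several {\it demands} has a family of {\it candidates}, which are nonempty sets of size at most $h$.
Suppose that for every nonempty set $\mathcal{I}$ of demands and every $W$ with $|W|\leq 2h|\mathcal{I}|$, some demand in $\mathcal{I}$ has a candidate avoiding $W$.
Then the demands have pairwise disjoint candidates.

\section{Expanders in tough graphs}\label{sec-exp}

In Sections~\ref{sec-exp}--\ref{sec-pf1}, we fix $n$, $k$ and a sufficiently large absolute constant $C_{0}$, and we set
$$
q=q_{0}=\lceil C_{0}k\log n\rceil,\qquad q_{i+1}=q_{i}^{100}\quad(0\leq i\leq 11),\qquad r=q_{11}.
$$
We use the gaps between these numbers without comment.
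We also fix a non-complete $q_{12}$-tough graph $G$ of order $n$.
Its minimum degree is at least $2q_{12}$, so $n>2q_{12}$.

\subsection{Sparse sets and expanders}

A set $R$ is {\it $\lambda$-sparse} in a graph $H$ if $|N_{H}[S]|\geq\lambda|S|$ for all $S\subseteq R$.
A union of $j$ such sets is $(\lambda/j)$-sparse.
A union of sets which are $\lambda$-sparse in disjoint subgraphs of $H$ is $\lambda$-sparse in $H$.
We call $H$ {\it $\rho$-rich} if all its independent sets are $\rho$-sparse.
Deleting the neighborhood of an independent set shows that $G$ is $q_{12}$-rich.

\begin{lem}\label{lem-poor}
Let $H$ be $\rho$-rich, let $W\subseteq V(H)$, and let $\gamma\leq\rho/2$ be a positive integer.
Then $H-W$ has at most $2\gamma|W|/\rho\leq|W|$ vertices of degree less than $\gamma$.
\end{lem}
\begin{proof}
An independent set $I$ consists of at least a $1/\gamma$ fraction of these vertices, and $\rho|I|\leq|N_{H}[I]|\leq|W|+\gamma|I|$.
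\end{proof}

An {\it expander} is a nonempty induced subgraph $Z$ of $G$ such that
\begin{enumerate}
\item[{\bf (Z1)}] $Z$ is $r$-rich; and
\item[{\bf (Z2)}] $|N_{Z}(S)|\geq(1+1/q)|S|$ for all $S\subseteq Z$ with $|S|\leq\frac{3}{4}|Z|$.
\end{enumerate}
By (Z1), $|Z|\geq r\alpha(Z)$.
We find expanders by an extremal choice like that of Koml\'{o}s and Szemer\'{e}di~\cite{KS}, with the ratio of order to independence number in place of the average degree.

\begin{lem}\label{lem-exp}
Every nonempty induced subgraph $H$ of $G$ with $|H|\geq 2r\alpha(H)$ contains an expander.
\end{lem}
\begin{proof}
Let $g(a)=a(1+\log a/\log n)$ for $1\leq a\leq n$, and let $g(0)=0$.
Then $a\leq g(a)\leq 2a$ and $g(a+b)\geq g(a)+g(b)+\min\{a,b\}/\log n$.
Choose a nonempty $Z\subseteq H$ maximizing $\rho=|Z|/g(\alpha(Z))$, so that $\rho\geq r$.
For $S\subseteq Z$, put $S'=Z-N_{Z}[S]$, $a=\alpha(S)$ and $b=\alpha(S')$.
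Since $\alpha(Z)\geq a+b$,
$$
|N_{Z}[S]|\geq\rho g(a+b)-\rho g(b)\geq\rho g(a)+\frac{\rho\min\{a,b\}}{\log n}\geq|S|+\frac{\min\{|S|,|S'|\}}{2\log n}.
$$
The third expression gives (Z1).
Now let $|S|\leq\frac{3}{4}|Z|$.
Either $|S'|\geq|Z|/8$ or $|N_{Z}[S]|\geq\frac{7}{8}|Z|$, and in both cases $|N_{Z}[S]|\geq(1+1/(12\log n))|S|$.
The set $N_{Z}[S]-N_{Z}(S)$ is an independent subset of $S$, so it has at most $|N_{Z}[S]|/r$ vertices.
This gives (Z2).
\end{proof}

Fix a maximal family $Z_{1},\ldots,Z_{m}$ of disjoint expanders, and let $Y$ be the set of remaining vertices.
By Lemma~\ref{lem-exp}, every $S\subseteq Y$ satisfies $\alpha(S)\geq|S|/(2r)$.
Since $G$ is $q_{12}$-rich,
\begin{equation}\label{eq-Y}
\mbox{$Y$ is $r$-sparse in $G$, and in particular $|Y|\leq n/r$.}
\end{equation}

\subsection{Connectors}

A {\it connector} is a path of $G$ of even length and of order at most $q$ whose ends lie in two different expanders $Z_{i}$ and $Z_{j}$.
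We regard it as an edge $ij$ of a multigraph on $\{1,\ldots,m\}$.
When $m=1$, all statements about connectors and cuts are vacuous.

\begin{lem}\label{lem-conn}
Some family of pairwise disjoint connectors forms a $q_{10}$-edge-connected multigraph $\Gamma$ on $\{1,\ldots,m\}$.
\end{lem}
\begin{proof}
We apply Lemma~\ref{lem-rep} to the direct sum of $q_{10}$ copies of the cycle matroid of the multigraph of all connectors, and so obtain $q_{10}$ spanning trees.
For this it suffices to show the following: if the expanders are divided into $s\geq 2$ nonempty groups and $|W|\leq 2qq_{10}s$, then some connector avoiding $W$ joins different groups.

Let $W'$ consist of $W$ and, for each $i$, the vertices of degree less than $q$ in $Z_{i}-W$.
By Lemma~\ref{lem-poor}, $|W'|\leq 2|W|$.
Let $Y_{j}$ be the set of vertices of $G-W'$ whose distance in $G-W'$ from $V(G)-Y-W'$ exceeds $j$.
Then $Y_{j}\subseteq Y$ and $N_{G}[Y_{j}]\subseteq Y_{j-1}\cup W'$, so $2|Y_{j}|\leq|Y_{j-1}|+|W'|$ by (\ref{eq-Y}).
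Hence $|Y_{j}|\leq|W'|$ for $j=\lceil\log n\rceil+1$, and the set $X=W'\cup Y_{j}$ has at most $8qq_{10}s$ vertices.

Label each vertex of $G-X$ with the group of an expander which is nearest to it in $G-W'$.
At most $|X|/r<s/3$ groups lie inside $X$.
Thus more than $2s/3$ labels, and so at least two, occur.
By toughness, some edge of $G-X$ joins different labels.
This gives a path of length at most $2j+1$ in $G-W'$ between different groups.
If its length is odd, we extend it by one edge inside the expander at one of its ends, avoiding $W$.
\end{proof}

\subsection{Random classes}

Fix $\Gamma$ as in Lemma~\ref{lem-conn}.
From now on, ``connector'' means an edge of $\Gamma$.
Independently for each connector, color it red with probability $1/q_{8}$, color it blue with probability $1/q_{8}$, and otherwise leave it uncolored.
Let $U_{0}$ be the set of vertices on colored connectors.
Then put each vertex outside $U_{0}$ independently into at most one of the following classes.
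$$
\begin{array}{c|cccc}
\mbox{class} & U_{1},U_{2},U_{3},U_{4} & U_{5},A & B & D\\ \hline
\mbox{probability} & 1/q_{1} & 1/q_{2} & 1/q_{2}-1/q_{5} & 2/q_{5}
\end{array}
$$
We also regard $U_{0}$ as a class, with probability $2/q_{8}$.

\begin{lem}\label{lem-rand}
With positive probability, the following hold for all $Z\in\{Z_{1},\ldots,Z_{m}\}$, all $H\in\{G,Z_{1},\ldots,Z_{m}\}$ and every class $U$, say with probability $p$.
\begin{enumerate}
\item[{\bf (R1)}] If $S\subseteq V(H)$ and $|N_{H}[S]|\geq p^{-3}|S|$, then $|N_{H}[S]\cap U|\leq 2p|N_{H}[S]|$. If moreover $U\neq U_{0}$, then $|N_{H}[S]\cap U|\geq\frac{p}{2}|N_{H}[S]|$.
\item[{\bf (R2)}] $U\cap V(H)$ is $\frac{1}{2p}$-sparse in $H$. If $U\neq U_{0}$, then $|U\cap Z|$ differs from $p|Z|$ by at most $|Z|/q_{7}$.
\item[{\bf (R3)}] Let $(V,V',\pi)$ be $(U_{1},U_{1},1/q_{1})$, $(A,B,1/q_{2})$ or $(B,A,1/q_{2})$. If $S\subseteq V\cap Z$ and $|S|\leq\frac{2}{3}\pi|Z|$, then $|N_{Z}(S)\cap V'|\geq(1+\pi^{2})|S|$.
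\item[{\bf (R4)}] Each of the two colors appears on at least a $1/(2q_{8})$ fraction of every cut of $\Gamma$.
\end{enumerate}
\end{lem}
\begin{proof}
By Theorem~\ref{ThmC}(i), (R4) holds with probability at least $0.8$.
For the rest we use Fact~\ref{fact2}, with one variable for each connector (recording its color and the classes of its vertices) and one for each other vertex.
For a fixed set $X$, the number $|X\cap U|$ deviates from its mean by $x$ or more with probability at most $2\exp(-2x^{2}/(q|X|))$.
This mean is at most $p|X|$, and it is at least $(1-2/q_{8})p|X|$ if $U\neq U_{0}$.
So a given nonempty $S$ violates (R1) with probability at most $n^{-10|S|}$.
A union bound gives (R1), and the second part of (R2) follows in the same way.
If $S\subseteq U\cap V(H)$ and $I$ is a maximal independent subset of $S$, then (R1) yields $|S|\leq|N_{H}[I]\cap U|\leq 2p|N_{H}[S]|$.
This is the first part of (R2).

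For (R3) we use a fingerprint argument of the type introduced by Kleitman and Winston~\cite{KW}.
All neighborhoods are taken in $Z$.
Put $\delta=1/q_{4}$.
Consider a nonempty $I\subseteq Z$ for which $X=N(I)$ has at least $q_{9}|I|$ vertices.
Let $\widehat{S}$ be the set of vertices with fewer than $q_{9}$ neighbors outside $X$.
By Lemma~\ref{lem-poor}, $|\widehat{S}|\leq(1+\delta)|X|$.
Fix a largest set $M$ of ordered pairs $(u,v)$ of adjacent vertices with $u\in\widehat{S}$ and $v\in Z-X$, such that the first entries are distinct and the second entries are distinct.
Let $M'=M\cap(V\times V')$.
The sets $X$, $\widehat{S}$ and $M$ depend only on $I$, and for $|M'|$ we have $\sum b_{i}^{2}\leq 4q|M|$ in Fact~\ref{fact2}.
Hence
$$
|X\cap V'|\geq(\pi-\delta)|X|,\qquad|\widehat{S}\cap V|\leq\pi|\widehat{S}|+\delta|X|,\qquad|M'|\geq\pi^{2}|M|-\delta|X|
$$
except with probability at most $n^{-10|I|}$.
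We may assume that these inequalities hold for all $I$.

Given a nonempty $S$ as in (R3), build $I\subseteq S$ by repeatedly adding a vertex with at least $q_{9}$ neighbors outside the current $N(I)$.
At the end, $I$ is as above and $S\subseteq\widehat{S}$.
If $|X|\geq 0.7|Z|$, then the bound on $|X\cap V'|$ gives (R3).
Otherwise $|\widehat{S}|\leq\frac{3}{4}|Z|$.
By K\"{o}nig's theorem, $|M|=|\widehat{S}-S_{0}|+|N(S_{0})-X|$ for some $S_{0}\subseteq\widehat{S}$.
So (Z2) gives
$$
|X|-|\widehat{S}|+|M|=|X\cup N(S_{0})|-|S_{0}|\geq|X|/(q+1).
$$
For each $(u,v)\in M'$, either $u\in(\widehat{S}\cap V)-S$ or $v\in(N(S)\cap V')-X$.
Therefore
\begin{align*}
|N(S)\cap V'|-|S|&\geq|X\cap V'|-|\widehat{S}\cap V|+|M'|\\
&\geq\pi^{2}(|X|-|\widehat{S}|+|M|)-4\delta|X|\geq\pi^{2}|X|/(2q).
\end{align*}
Since $|S|\leq|\widehat{S}\cap V|\leq 2\pi|X|$, the last term is at least $\pi^{2}|S|$.
\end{proof}

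We fix colors and classes satisfying (R1)--(R4).

\subsection{Three embedding lemmas}

\begin{lem}\label{lem-ext}
Let $H\in\{G,Z_{1},\ldots,Z_{m}\}$, $U\in\{U_{2},U_{3},U_{4}\}$ and $s\leq q_{3}$.
Let $R\subseteq V(H)-U$ be $q_{1}^{3}s$-sparse in $H$, and let a rooted tree of order at most $s$ be given for each $v\in R$.
Then these trees have disjoint copies in $H$, rooted at the corresponding vertices $v$, with all other vertices in $U$.
\end{lem}
\begin{proof}
Ignore trees of order one.
The demands are the roots, and a candidate is the set of non-root vertices of a copy.
Let $\mathcal{I}\subseteq R$ be nonempty and let $|W|\leq 2s|\mathcal{I}|$.
By (R1), the graph $H'$ induced by $U\cap V(H)$ is $\frac{r}{2q_{1}}$-rich.
Delete vertices of degree less than $s$ from $H'-W$ as long as possible, and let $W'$ be the set of deleted vertices.
At most $s|W'|$ edges of $H'-W$ meet $W'$, so at least half of the vertices of $W'$ have degree less than $4s$ in $H'-W$.
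Lemma~\ref{lem-poor} gives $|W'|\leq|W|$.

By (R1), $\mathcal{I}$ has at least $5s|\mathcal{I}|$ neighbors in $H'$.
Hence some $v\in\mathcal{I}$ has $s$ neighbors in $H'-W-W'$.
This graph has minimum degree at least $s$, so we find a candidate for $v$ greedily.
Now apply Lemma~\ref{lem-rep}.
\end{proof}

The halving step in the next proof follows Buci\'{c} and Montgomery~\cite{BM}.

\begin{lem}\label{lem-link}
Let $Z\in\{Z_{1},\ldots,Z_{m}\}$, and let $R\subseteq Z-U_{1}$ be $(q_{5}/2)$-sparse in $Z$ and divided into pairs.
Then the pairs can be joined in $Z$ by disjoint paths of length at most $q_{2}$ whose inner vertices lie in $U_{1}$ and form a $q_{4}$-sparse set in $Z$.
\end{lem}
\begin{proof}
A candidate for a pair consists of the inner vertices of such a path of length at least $2$, together with disjoint sets of $q_{4}$ neighbors, one set for each inner vertex.
The neighbors are taken in a separate copy of $Z$.
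Disjoint candidates give the required paths, so we verify the hypothesis of Lemma~\ref{lem-rep} with $h=2q_{2}q_{4}$.

Let $\mathcal{I}$ and $W$ be given, and replace the copies in $W$ by their originals.
Let $W'$ consist of $W$ and the vertices of degree less than $q_{2}q_{4}$ in $Z-W$.
Then $|W'|\leq 8q_{2}q_{4}|\mathcal{I}|$.
It suffices to join a pair in $\mathcal{I}$ by a short path through $U=(U_{1}\cap Z)-W'$, since the neighbors can then be chosen greedily.

Put $\pi=1/q_{1}$ and $b=\pi q_{5}|\mathcal{I}|/100$.
For $S\subseteq R$, let $\Lambda_{j}(S)$ be the set of vertices of $U$ which can be reached from $S$ in at most $j$ steps through $U$.
Call such a set {\it large} if it has more than $\frac{3}{5}\pi|Z|$ vertices.
We have $|W'|\leq\pi^{2}b/2$.
So by (R3), if $\Lambda_{j}(S)$ has at least $b$ vertices and is not large, then $|\Lambda_{j+1}(S)|\geq(1+\pi^{2}/2)|\Lambda_{j}(S)|$.
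Thus $|\Lambda_{j}(S)|\geq b$ implies that $\Lambda_{j+q_{1}^{3}}(S)$ is large.

Let $|S|=|\mathcal{I}|$.
By (R1), $S$ has at least $25b$ neighbors in $U_{1}\cap Z$.
Hence $|\Lambda_{1}(S)|\geq b$ and $b\leq\pi|Z|/10$.
If $\Lambda_{j}(S)$ is large, then one of two nearly equal halves $S'$ of $S$ has $|\Lambda_{j}(S')|\geq b$.
By alternately growing and halving, we find $v\in S$ such that $\Lambda_{q_{1}^{4}}(\{v\})$ is large.
Consequently fewer than $|\mathcal{I}|$ vertices of $R$ lack this property, and both vertices of some pair in $\mathcal{I}$ have it.
Two large sets intersect by (R2), which gives the path.
\end{proof}

Put $\ell=5q_{2}$.
A {\it fan} is a graph of order at most $q\ell$ with two specified {\it ends} which are joined by paths of all lengths from $q$ to $\ell$.
We obtain fans by the usual breadth-first search argument (compare~\cite{V}).

\begin{lem}\label{lem-fan}
Every induced subgraph $H$ of $G$ with $|H|>4\ell\alpha(H)$ contains a fan.
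\end{lem}
\begin{proof}
Take a vertex $x$ and the least $j\geq 0$ with $|\Ball(x,j+1)|\leq 2|\Ball(x,j)|$.
Then $j\leq\log n$.
Suppose that for some $i\leq j$, the vertices at distance $i$ from $x$ contain a path of order $\ell$, with end $y$ say.
This path, together with shortest paths from $x$ to its vertices, is a fan with ends $x$ and $y$.

Otherwise $\Ball(x,j)$ is $2\ell$-colorable by Fact~\ref{fact1}, so it has an independent set of size at least $|\Ball(x,j+1)|/(4\ell)$.
Delete $\Ball(x,j+1)$ and repeat.
If no fan appears, then $\alpha(H)\geq|H|/(4\ell)$, a contradiction.
\end{proof}

\section{Trees of small bandwidth}\label{sec-tree}

The aim of this section is the following proposition.
We cut the tree into pieces in Subsection~\ref{sec-cut}, assign the pieces to expanders in Subsection~\ref{sec-dist}, and embed them in Subsection~\ref{sec-emb}.

\begin{prop}\label{prop-tree}
Let $T$ be a tree of bandwidth at most $k$ and order at most $(1-20/q)n$.
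Then $G$ contains a copy of $T$ which avoids $U_{3}\cup U_{4}\cup U_{5}\cup A\cup B\cup D$ and all blue connectors.
\end{prop}

\subsection{Links and blocks}\label{sec-cut}

Identify $V(T)$ with $\{1,\ldots,|T|\}$ as in the definition of bandwidth.
A {\it window} is a set $\{jq_{6}+1,\ldots,jq_{6}+q_{3}\}\subseteq V(T)$ with $j\geq 1$.
Let $T^{\circ}$ be the smallest subtree containing all vertices outside the windows.

Consider a window.
It contains no leaf of $T^{\circ}$, and at most $2k^{2}$ edges leave it.
Counting degrees, we see that it contains at most $2k^{2}$ vertices of degree at least $3$ in $T^{\circ}$.
Hence it contains an interval $J$ of length $10k\ell$ in which all vertices of $T^{\circ}$ have degree $2$ in $T^{\circ}$.
At most $k^{2}$ components of $T^{\circ}[J]$ have an edge across the middle of $J$.
Each of them is a path whose ends are within $k$ of an end of $J$, so it has length at least $\ell$.
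In each of them choose a subpath of length $\ell$, and call it a {\it link}.
The links are disjoint, and every path of $T$ from the left of a window to its right contains a link.

For an inner vertex $u$ of a link, the {\it twig} at $u$ is the tree rooted at $u$ which consists of $u$ and the components of $T-V(T^{\circ})$ adjacent to $u$.
It lies in one window, so its order is at most $q_{3}$.
The components left after deleting all twigs are the {\it blocks}.
No block has vertices on both sides of a window.
Hence each block has at most $2q_{6}$ vertices and meets at most two windows, which are consecutive.

Let $T^{*}$ be the tree whose vertices are the blocks and whose edges are the links.
It has at most $k^{2}n/q_{6}$ edges, and in $T^{*}$ we have
\begin{equation}\label{eq-growth}
|\Ball(v,a)|\leq 2k^{2}a+1\leq q^{2}a\qquad(a\geq 1).
\end{equation}
Give a block $v$ the weight $w(v)=|v|+q_{5}^{2}d_{T^{*}}(v)$.
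Then $w(v)\leq 3q_{6}$, and the total weight is at most $(1-19/q)n$.

\subsection{Distribution of the blocks}\label{sec-dist}

\begin{lem}\label{lem-dist}
There is a map $\phi:V(T^{*})\to\{1,\ldots,m\}$ such that
\begin{enumerate}[{\upshape(i)}]
\item $w(\phi^{-1}(i))\leq(1-10/q)|Z_{i}|$ for every $i$; and
\item the edges $uv$ of $T^{*}$ with $\phi(u)\neq\phi(v)$ can be given distinct red connectors, the connector of $uv$ joining $Z_{\phi(u)}$ and $Z_{\phi(v)}$.
\end{enumerate}
\end{lem}

The rest of this subsection proves the lemma.
By (\ref{eq-Y}), we may assume that $m\geq 2$.

\medbreak\noindent{\bf Circles.}
Take disjoint half-open real intervals $\Omega_{i}$ of length $|Z_{i}|/q_{7}$.
Let $\Omega$ be their union, and let $\omega$ be its measure.
For $J\subseteq\Omega$ we write $|J|$ for the measure of $J$.

By (R4) and Theorem~\ref{ThmC}(ii), the red edges contain $q_{8}$ edge-disjoint spanning closed trails.
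By (R2), such a trail $\sigma$ visits $i$ at most $|U_{0}\cap Z_{i}|\leq|\Omega_{i}|$ times.
Divide each $\Omega_{i}$ into equal intervals, one for each visit, and arrange all these intervals in the order of the visits.
This identifies $\Omega$ with a circle of length $\omega$.
Let $\sigma^{\tau}:\Omega\to\Omega$ be the rotation of this circle by $\tau$.
It preserves measure.
The dividing points of the circle correspond to the connectors of $\sigma$, and they are at least $1$ apart.

\medbreak\noindent{\bf Segments and batches.}
Choose a root of $T^{*}$.
At each vertex having children, call one edge to a child with the most descendants {\it heavy}.
The maximal downward paths in which all edges after the first are heavy partition $E(T^{*})$.
Cut each of them, from the top, into {\it full segments} of length $L=\lfloor 2\omega\rfloor$ and at most one shorter {\it segment}.
A segment has {\it level} $h$ if the subtree rooted at its second vertex has order in $[2^{h},2^{h+1})$.

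A {\it head} is the root or the last vertex of a full segment.
The {\it batch} of a head $z$ consists of $z$ and all segments whose first vertex has $z$ as the nearest head on its path to the root.
There are at most $1+k^{2}n/(q_{6}L)\leq q_{7}$ batches.
Hence we can reserve $q^{20}$ trails for each pair of a batch and a level, with no trail reserved twice.

A segment which does not start at a head starts with an edge that is not heavy.
So within a batch the levels strictly decrease downwards.
In particular, a downward path in a batch uses at most $\log n+1$ segments, and segments of a batch with equal levels have disjoint subtrees.
By (\ref{eq-growth}),
\begin{equation}\label{eq-seg}
\mbox{at most $q^{2}(2+a/2^{h})$ segments of level $h$ of a batch start in $\Ball(v,a)$.}
\end{equation}

\medbreak\noindent{\bf Positions.}
We define $\psi:V(T^{*})\to\Omega$, and then put $\phi(v)=i$ if $\psi(v)\in\Omega_{i}$.
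The position of the root is uniform in $\Omega$.

Let $P=v_{0}v_{1}\cdots v_{l}$ be a segment, listed downwards, and let $h\geq 0$ be at most its level.
Call $v_{i}$ {\it $h$-marked} if $i=l$, or $2^{h}$ divides $i$, or a segment of level at least $h$ starts at $v_{i}$.
The subpaths between consecutive $h$-marked vertices are the {\it $h$-gaps} of $P$.
Let $d_{h}(i)$ be the distance from $v_{i}$ to the nearest $h$-marked vertex of $P$.

The segment $P$ receives one of the trails $\sigma$ reserved for its batch and level, and a {\it speed} $s$ uniform in $[\frac{1}{2q},\frac{1}{2}]$.
Each $h$-gap receives a number uniform in $[0,1]$.
Write $\theta_{h}(i)$ for the number of an $h$-gap containing $v_{i}$, and put
\begin{equation}\label{eq-psi}
\psi(v_{i})=\sigma^{\tau_{i}}(\psi(v_{0})),\qquad\mbox{where }\ \tau_{i}=si+q^{-3}\sum_{h}\theta_{h}(i)d_{h}(i).
\end{equation}
Then $0<\tau_{i+1}-\tau_{i}<1$ and $\tau_{l}=sl\leq\omega$.
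So each edge of $P$ passes at most one dividing point, and different edges pass different ones.

Once the position of a head is known, we {\it run} its batch in rounds $h=\lfloor\log n\rfloor,\ldots,0$.
In the first half of round $h$, we choose the trails and speeds of the segments of level $h$, one segment at a time.
In the second half, we choose the numbers of the $h$-gaps.
An $h$-marked vertex is $h'$-marked for all $h'\leq h$.
Hence the starting positions of the segments of level $h$ are known when round $h$ begins.

A trail is {\it blocked} for a segment $P$ of level $h$ if it has already been given to a segment whose starting position is within $2^{h}$ of that of $P$ on the circle of this trail.
We choose the trail of $P$ uniformly among its reserved trails which are not blocked.
All speeds and numbers are chosen independently of the past.
A segment of level $h$ advances by at most $2^{h}$.
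So if all runs are completed, then (ii) holds.

\medbreak\noindent{\bf The run of one batch.}
A {\it test} for a batch is a pair $(\mu,J)$ of a weight function on its vertices and a subset of $\Omega$, of one of the following kinds.
\begin{enumerate}
\item[{\bf (T1)}] $J=\Omega_{i}$ and $\mu=w/(3q_{6}|\Omega_{i}|)$.
\item[{\bf (T2)}] $\mu(v)$ is the number of segments of level $h$ of the batch starting at $v$, and $J$ is an arc of length $\min\{2^{h+2},\omega\}$ on the circle of a reserved trail. For each $h$ and each trail we use at most $\omega+1$ arcs, chosen so that every arc of length at most $2^{h+1}$ lies in one of them.
\end{enumerate}
By (\ref{eq-growth}) and (\ref{eq-seg}), every test satisfies $|J|\geq 1$ and $\mu(\Ball(v,a))\leq q^{3}(1+a/|J|)$.
Summing over dyadic ranges of distances, we obtain for every vertex $z$
\begin{equation}\label{eq-sum}
\sum_{v}\mu(v)\min\left\{1,\frac{q^{4}|J|}{\dist(z,v)}\right\}\leq q^{8}.
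\end{equation}

The {\it forecast} of a test at a given moment is the expectation of $\mu(\psi^{-1}(J))$ when all remaining choices are made independently and uniformly, with blocking ignored.
A run {\it fails}, and is stopped, if a forecast exceeds $q^{14}$ at the end of a half-round, or if more than $q^{15}$ trails are blocked for some segment.
Until a run fails, each trail is chosen with probability at most $(1+q^{-3})q^{-20}$.

\begin{claim}\label{cl-run}
For every position of the head, the run fails with probability at most $n^{-2}$.
\end{claim}
\begin{proof}
Fix a test.
In the first half of round $h$, the choice for a segment $P$ affects the vertices of the batch below the first edge of $P$.
In the second half, the choice for an $h$-gap of a segment $P$ affects the inner vertices of the gap and the branches leaving $P$ at those vertices.
These branches contain only segments of level less than $h$.
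So in each half-round, different choices affect disjoint sets of vertices.

We show that after a choice, the affected vertices contribute at most $q^{11}$ to the forecast.
Call {\it anchors} the $h$-marked vertices of $P$ in the first case, and the $(h-1)$-marked vertices of the gap in the second case (a $0$-gap affects nothing).
By (\ref{eq-seg}), there are at most $q^{3}$ anchors.

Let $v$ be an affected vertex at distance $a>0$ from its nearest anchor.
The path from this anchor to $v$ runs first along $P$, and then along initial parts of segments whose speeds have not been chosen.
One of these portions has length at least $a/q$.
If it is the portion on $P$, consider the still unchosen number of the gap between consecutive anchors which contains it.
Otherwise consider the speed of its segment.
Fix all other choices.
By (\ref{eq-psi}), one of the rotations whose composition determines $\psi(v)$ is then by an amount uniform in an interval of length between $a/q^{4}$ and $\omega$, while the other rotations are fixed.
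Thus $\psi(v)\in J$ with probability at most $q^{4}|J|/a$.
Applying (\ref{eq-sum}) to each anchor gives the bound $q^{11}$.
With the head as the only anchor, the same argument bounds the initial forecast by $q^{8}$.

Given the past, the expected contribution of the affected vertices after a choice is at most $1+q^{-3}$ times their contribution before it.
By Fact~\ref{fact3}, except with probability $e^{-q}$, a half-round turns a forecast $x$ into at most $(1+2/q)x+q^{13}$.
There are at most $q/10$ half-rounds, so the forecast then stays below $q^{14}$.

Finally, let $P$ have level $h$, and suppose that the run has not failed when round $h$ begins.
By (T2), on each reserved circle at most $q^{14}$ segments of level $h$ start within $2^{h}$ of the start of $P$.
The conditional probabilities that the earlier segments block a trail for $P$ therefore add up to at most $2q^{14}$.
By Fact~\ref{fact3}, at most $q^{15}$ trails are blocked for $P$, except with probability $e^{-q}$.
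We have considered at most $n^{10}$ exceptional events, and the claim follows.
\end{proof}

\medbreak\noindent{\bf The total weight.}
Count each head only in its own batch.
The {\it load} of a batch on $\Omega_{i}$ is the weight it sends to $\Omega_{i}$; we set it to $0$ if the batch fails or is not run.
By (T1), a load is at most $3q^{14}q_{6}|Z_{i}|/q_{7}$.

Consider a head other than the root.
Given everything chosen before the speed of the segment ending at this head, its position is uniform on an arc of length $(1-1/q)L/2$.
Thus it has density at most $(1+3/q)/\omega$.
The position of any vertex of the batch is obtained from that of the head by rotations, and it depends on at most $\log n+1$ choices of trails.
If blocking were ignored, it would satisfy the same density bound.
On the event that the run does not fail, blocking increases the density by a factor of at most $(1+q^{-3})^{\log n+1}$.
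Hence the conditional expectation of the load is at most $(1+5/q)|\Omega_{i}|/\omega$ times the weight of the batch.
The same holds for the batch of the root.
By (\ref{eq-Y}), these bounds add up to at most $(1-13/q)|Z_{i}|$.

Call a batch {\it even} or {\it odd} according to the number of heads above its head.
The joint distribution does not depend on the order in which we carry out the runs.
So we may run each even batch immediately after choosing the speed which determines its head, interrupting the run of the odd batch above it.
Regard this speed and this run as a single step.
Then Fact~\ref{fact3} applies to the loads of the even batches.
Symmetrically, it applies to those of the odd batches.
Except with probability $2e^{-q}$, the total load on $\Omega_{i}$ is therefore at most
$$
(1+1/q)(1-13/q)|Z_{i}|+6q^{16}q_{6}|Z_{i}|/q_{7}\leq(1-10/q)|Z_{i}|.
$$
By Claim~\ref{cl-run}, with positive probability this holds for all $i$ and no run fails.
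Lemma~\ref{lem-dist} follows. \qed

\subsection{Proof of Proposition~\ref{prop-tree}}\label{sec-emb}

Let $\phi$ be as in Lemma~\ref{lem-dist}.
We shall embed each block $v$ in $Z_{\phi(v)}$.
For each link, we shall also place a fan in the expander assigned to one of its ends.
These objects will be disjoint and will avoid all classes.

In $Z=Z_{i}$ we place them one at a time.
Let $R$ be the set of link ends and fan vertices placed so far.
We maintain pairwise disjoint sets of $q_{5}$ neighbors in $Z$, one for each vertex of $R$, so that $R$ is $q_{5}$-sparse in $Z$.
Let $W$ be the union of $R$ and these sets.
Let $W'$ consist of $W$ and the vertices of degree less than $q_{6}$ in $Z-W$.
By Lemma~\ref{lem-poor}, $|W'|\leq 4q_{5}|R|$, which is at most $q_{5}^{2}$ times the number of link ends assigned to $Z$.
So $W'$ and the blocks already placed have at most $w(\phi^{-1}(i))$ vertices in total.

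By Lemma~\ref{lem-dist}(i) and (R2), at least $|Z|/q$ vertices of $Z$ lie outside these sets and outside all classes.
Since $\alpha(Z)\leq|Z|/r$, they contain the next block by Fact~\ref{fact1}, or the next fan by Lemma~\ref{lem-fan}.
At most $q\ell$ vertices are added to $R$.
Each has $q_{6}$ neighbors outside $W$, so their sets of neighbors can be chosen greedily.

Next we build the links.
A link with both ends in one expander is routed from one end through its fan to the other end.
Any other link is routed through its fan and then through its red connector.
Thus each link needs two or three joining paths, each inside one expander.
By (R2), the ends of the joining paths in an expander form a $(q_{5}/2)$-sparse set in it.
So Lemma~\ref{lem-link} supplies all joining paths.
The joining paths and the connector of a link have total length at most $3q_{2}+q$.
Hence we can choose the path through the fan so that the link has length exactly $\ell$.

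The inner vertices of the links lie in fans, in the interiors of joining paths, or in $U_{0}$.
They therefore form a $(q_{4}/3)$-sparse set in $G$.
We attach the twigs by Lemma~\ref{lem-ext} with $H=G$, $U=U_{2}$ and $s=q_{3}$. \qed

\section{Proof of Theorem~\ref{thm1}}\label{sec-pf1}

We have $q_{12}\leq(k\log n)^{C}$ for an absolute constant $C$.
Since complete graphs contain $F$, it suffices to embed $F$ in the graph $G$ fixed in Section~\ref{sec-exp}.
As is usual for spanning trees with many leaves (see~\cite{Kr}), we withhold some leaves and add them at the end by a matching.

At least $n/(2k)$ components of $F$ have order at most $2k$.
Add edges to join them in groups of two or three.
We obtain at least $n/(6k)$ {\it small trees}, each of order between $2$ and $q$.
The other components have at most $(1-20/q)n$ vertices in total.
By adding edges between vertices which are consecutive in their numbering, we can join them into a tree of bandwidth at most $k$.
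If this tree is nonempty, embed it by Proposition~\ref{prop-tree}.

Fix a leaf in each small tree.
To {\it plant} a small tree at $v$ means to embed it without its fixed leaf, with the neighbor of that leaf at $v$.
Write $A_{i}$, $B_{i}$ and $D_{i}$ for the intersections of $A$, $B$ and $D$ with $Z_{i}$.
The next three steps use at most $|U_{0}|+|Y|+|A|<n/(6k)$ small trees.

\medbreak\noindent{\bf Step 1.}
For each blue connector $x_{0}a_{1}x_{1}\cdots a_{j}x_{j}$, plant small trees at $a_{1},\ldots,a_{j}$, with their other vertices in $U_{3}$.
This is possible by (R2) and Lemma~\ref{lem-ext}.
Set $x_{0},\ldots,x_{j}$ aside.
The $j$ missing leaves can later be mapped to $x_{1},\ldots,x_{j}$ or to $x_{0},\ldots,x_{j-1}$.
Thus the connector will {\it return} one of its two ends, and we may choose which.

\medbreak\noindent{\bf Step 2.}
Let $Y'$ be the set of vertices of $Y$ which have been neither used nor set aside.
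Note that $U_{5}$ is still untouched.
By (\ref{eq-Y}), (R1) and Hall's theorem, there are pairwise disjoint $(q+1)$-subsets of $N_{G}[y]\cap U_{5}$, one for each $y\in Y'$.
Draw arcs from $y$ to the vertices of its subset.
All indegrees are at most one, so the directed cycles, including loops, are disjoint.
Delete one arc from each cycle.
We obtain a forest of out-trees in which every $y\in Y'$ has at least $q$ children.

Go through $Y'$, taking parents before children.
If the current vertex $y$ is unused, then so are its descendants.
In this case take a new small tree, root it, and map its root to $y$.
Whenever a vertex of this tree is mapped into $Y'$, map its children to distinct children of the image.
At the end, $Y'$ is covered.
The parts of these trees which remain to be embedded are rooted at vertices of $U_{5}-Y$.

\medbreak\noindent{\bf Step 3.}
By (R2), $(U_{5}\cap Z_{i})\cup A_{i}$ is $(q_{2}/4)$-sparse in $Z_{i}$.
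For each $i$, apply Lemma~\ref{lem-ext} with $H=Z_{i}$ and $U=U_{4}$ to complete the trees of Step~2 and to plant a small tree at every vertex of $A_{i}$.

\medbreak
Let $V_{i}$ be the set of vertices of $Z_{i}$ which have been neither used nor set aside.
Then $B_{i}\cup D_{i}\subseteq V_{i}$, and $|B_{i}|+|D_{i}|>|A_{i}|$ by (R2).

\begin{claim}\label{cl-count}
We can choose the returned ends and distribute the remaining small trees among the expanders so that the following holds for every $i$.
If $\rho_{i}$ ends are returned in $Z_{i}$, then the trees given to $Z_{i}$ have total order $|V_{i}|+\rho_{i}-|A_{i}|$.
\end{claim}
\begin{proof}
Let $\Gamma'$ be the multigraph of blue connectors, and put $b_{i}=|V_{i}|-|A_{i}|+d_{\Gamma'}(i)/2>0$.
Since $|F|=|G|$, the total order of the remaining trees is $\sum b_{i}$.
So we may assume that $m\geq 2$.

We use a thin spanning tree obtained by sampling (compare~\cite{AG}).
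By Theorem~\ref{ThmC}(i) with $p=1/q_{9}$, $\Gamma$ has a spanning tree $\Theta$ with $\partial_{\Theta}(S)\leq 2\partial_{\Gamma}(S)/q_{9}$ for all $S$.
Renumber the expanders in a depth-first order of $\Theta$.
Hand out the remaining trees in this order, giving total order $n_{i}$ to $Z_{i}$, so that $|\sum_{i\leq j}(n_{i}-b_{i})|\leq q$ for all $j$.
A set $S$ separates at most $2\partial_{\Theta}(S)$ of the pairs $\{i,i+1\}$.
Hence, by (R4),
$$
\Bigl|\sum_{i\in S}(n_{i}-b_{i})\Bigr|\leq 2q\,\partial_{\Theta}(S)\leq\frac{1}{2}\partial_{\Gamma'}(S).
$$
Put $\rho_{i}=n_{i}+|A_{i}|-|V_{i}|=d_{\Gamma'}(i)/2+n_{i}-b_{i}$.
These integers add up to $|E(\Gamma')|$, and $\sum_{i\in S}\rho_{i}$ is at least the number of edges of $\Gamma'$ inside $S$.
Orient $\Gamma'$ by Theorem~\ref{ThmC}(iii), and let each blue connector return the end towards which it points.
\end{proof}

Fix $i$, write $Z=Z_{i}$, and let $V'$ consist of $V_{i}$ and the ends returned in $Z$.
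It remains to cover $V'$ by the trees given to $Z$ and by one leaf for each vertex of $A_{i}$.

Embed these trees one after another in $V'-(B_{i}\cup D_{i})$.
Since $|B_{i}|+|D_{i}|>|A_{i}|$, at some point the next tree does not fit.
Let $E_{1}$ be the unused part of $V'-(B_{i}\cup D_{i})$ at this point.
By Fact~\ref{fact1} and (Z1), $E_{1}$ is $(r/q)$-sparse in $Z$, so $|E_{1}|\leq q|Z|/r$.

Embed the other trees one after another in $D_{i}$.
By Claim~\ref{cl-count} and (R2), at least $|A_{i}|-|B_{i}|-|E_{1}|\geq|Z|/(2q_{5})$ vertices of $D_{i}$ are unused at every stage.
So Fact~\ref{fact1} and (Z1) allow us to finish.
Let $E$ consist of $E_{1}$ and the unused part of $D_{i}$.
Then $|B_{i}\cup E|=|A_{i}|$, and $E$ is $(q_{5}/8)$-sparse in $Z$ by (R2).

\begin{claim}\label{cl-match}
There is a perfect matching between $A_{i}$ and $B_{i}\cup E$.
\end{claim}
\begin{proof}
Put $\pi=1/q_{2}$.
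If there is no such matching, then the two sides have subsets of total size $|A_{i}|+1$ with no edge between them.
Let $S$ be the smaller of these subsets.
Then $|S|\leq\frac{2}{3}\pi|Z|$, and $S$ has fewer than $|S|$ neighbors on the other side.
By (R3), $S\not\subseteq A_{i}$.
So $S=S_{1}\cup S_{2}$ with $S_{1}\subseteq B_{i}$ and $S_{2}\subseteq E$.

If $|S_{2}|\leq\pi^{2}|S_{1}|$, then $S_{1}$ has at least $|S|$ neighbors in $A_{i}$ by (R3).
Otherwise $S_{2}$ has at least $\pi q_{5}|S_{2}|/16\geq|S|$ neighbors in $A_{i}$ by (R1).
Both cases are contradictory.
\end{proof}

The matchings of Claim~\ref{cl-match} supply the last missing leaves.
Thus $G$ contains a spanning copy of $F$, and Theorem~\ref{thm1} is proved. \qed

\section{Proof of Theorem~\ref{thm2}}\label{sec-pf2}

For (i), let $G$ be the graph on $\{1,\ldots,n\}$ in which distinct $i$ and $j$ are adjacent if $|i-j|\leq 2t$.
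If $c=c(G-X)\geq 2$, then $X$ contains $c-1$ disjoint runs of $2t$ consecutive vertices.
So $G$ is $t$-tough, and all its subgraphs have bandwidth at most $2t$.

For (ii), put $a=k\lfloor k/5\rfloor+\lfloor k/2\rfloor$.
Since $k\geq 10$, we have $k^{2}/7\leq a<(k-2)\lfloor k/2\rfloor$.
Let $j$ be any positive multiple of $k$, and let $G$ be the Cartesian product of the complete graph $K_{a}$ and $P_{j}$.
Call its copies $Q_{1},\ldots,Q_{j}$ of $K_{a}$ {\it columns}, and its copies of $P_{j}$ {\it rows}.

Suppose that $c=c(G-X)\geq 2$.
The components of $G-X$ occupy disjoint intervals of columns.
For two consecutive components, consider the columns from the last one of the first component to the first one of the second.
Within these columns, $X$ meets every row.
Each column is considered at most twice, so $|X|\geq a(c-1)/2\geq ac/4$.
Hence $G$ is $(k^{2}/30)$-tough.

Suppose that $G$ has a $\{K_{1,k-1}\}$-factor.
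Each star has at least $k-2$ vertices in the column of its center, so every column contains fewer than $\lfloor k/2\rfloor$ centers.
A star centered in $Q_{1}$ has $k-1$ or $k$ vertices in $Q_{1}$, a star centered in $Q_{2}$ has at most one, and the other stars have none.
Therefore $a\equiv x\pmod{k}$ for some $x$ with $|x|<\lfloor k/2\rfloor$.
This contradicts $a\equiv\lfloor k/2\rfloor\pmod{k}$. \qed

\end{document}
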